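# THE TIPPE TOP WITHOUT AXIAL SYMMETRY: FINAL STATES, THEIR STABILITY, AND THE LOSS OF SPIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic states of a spherical top with eccentric centre of mass and arbitrary inertia tensor, moving on a plane with sliding friction. Without axial symmetry Jellett's integral is lost. We prove that the only solutions of constant energy are then rest and rotation about a vertical principal axis, and that every solution which keeps contact with the plane converges to one of them. If the line from the centre of mass to the centre of the sphere is a principal axis, we give an explicit criterion for Liapunov stability. At large spin it involves the harmonic mean of the transverse moments of inertia. If that line is not a principal axis, sliding friction alone brings the top to rest, and for almost all such solutions the spin decays like $t^{-1/6}$, with an explicit constant.

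## 1. Introduction

A tippe top is usually idealized as a ball whose centre of mass lies off its geometric centre, with the mass distributed symmetrically about the line through the two points. Spun fast enough, such a ball can lift its centre of mass and go on spinning upside down. Sliding friction drives the inversion [2,3]. It does not stop the top, because it preserves Jellett's integral [4].

Ebenfeld and Scheck [1] built a global theory on this fact. They found all solutions of constant energy: the upright rotation, the inverted rotation, and tumbling motions with inclined axis. They showed that a solution whose normal force stays bounded away from zero tends to one of these, and they decided stability by minimizing the energy at fixed Jellett integral. Let $\alpha$ be the eccentricity, $I_3$ the axial moment of inertia and $I_1$ the transverse one. At large spin the upright state is unstable and the inverted one stable when $(1-\alpha)I_3<I_1<(1+\alpha)I_3$.

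This theory was completed and extended by Bou-Rabee, Marsden and Romero [5], Rauch-Wojciechowski, Sköldstam and Glad [6], Ciocci and Langerock [7], and Karapetyan [8]. Other laws of resistance are treated in [9]. All these analyses use the symmetry axis.

Less is known without it. Synge [10] examined the inverted rotation of an asymmetric top. The linear stability of vertical rotations on a plane with viscous friction is a classical subject [11,12], and we claim no novelty for the linearized equations. Final motions are known for the asymmetric ball whose centre of mass lies *at* its centre [13,14], for which Jellett's integral survives. We know of no classification of final motions for a ball that is both eccentric and asymmetric.

Three questions arise for such a ball. Which motions escape dissipation? Does every solution approach one of them? Which of them are stable? We answer the first two for every eccentric mass distribution not covered by [1], and the third apart from marginal cases. The main difficulty is to exclude motions in which the ball rolls along without needing any friction force. We do this by examining a hypothetical solution at complex infinity, in the spirit of Kovalevskaya's method.

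Sec. 2 fixes the model. In sec. 3 we classify the solutions of constant energy. Sec. 4 contains the convergence and stability results. Sec. 5 gives examples and a summary.

## 2. Definitions, assumptions, and the missing conservation law

The top is a ball of radius 1 and mass $m$, with centre of mass $S$, centre $M$ and point of contact $A$. Let $c$ be the vector from $S$ to $M$. We put $\alpha=|c|$ and $\hat c=c/\alpha$, and assume $0<\alpha<1$. The inertia tensor $I$ about $S$ is arbitrary, subject to the strict triangle inequalities for its eigenvalues.

Let $\gamma$ be the upward unit vertical. Then $b=\gamma-c$ joins $A$ to $S$, and $h=\gamma\cdot b=1-c\cdot\gamma>0$ is the height of $S$. We call the top

- *symmetric* if $I$ is invariant under rotations about $c$;
- *aligned* if $c$ is an eigenvector of $I$ but the top is not symmetric;
- *skew* if $c$ is not an eigenvector of $I$.

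Symmetric tops are the subject of [1]. A generic top is skew.

As in [1], we neglect rolling and rotational friction and consider only motions in permanent contact with the plane. The plane exerts the force $g_n\gamma-\nu v$ at $A$. Here $v$ is the sliding velocity, $g_n$ is the normal force, and
$$\nu=\mu_0(|v|^2)+\mu_1(|v|^2)\,g_n,\tag{1}$$
with smooth functions $\mu_0,\mu_1\ge0$ such that $\mu_0+\mu_1>0$. This covers viscous friction and the regularized Coulomb law $\mu_0=0$, $\mu_1=\mu\tanh(N|v|)/|v|$ of [1]. We write $\kappa=\mu_0(0)+mg\mu_1(0)$.

Let $\omega$ be the angular velocity. By the equations of motion below, Jellett's function $\lambda=b\cdot I\omega$ obeys
$$\dot\lambda=(c\times\omega)\cdot I\omega.\tag{2}$$
The right-hand side vanishes identically only for symmetric tops. The constrained minimization of [1] is therefore unavailable for the other two classes.

## 3. Equations of motion and solutions without slip

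### 3.1 The equations of motion

Let $u\perp\gamma$ be the horizontal velocity of $S$. In a body-fixed frame,
$$\dot\gamma=\gamma\times\omega,\qquad I\dot\omega+\omega\times I\omega=g_n\,c\times\gamma+\nu\,b\times v,\qquad m(\dot u+\omega\times u)=-\nu v,\tag{3}$$
where
$$v=u+\dot h\gamma-\omega\times b,\qquad \dot h=-(c\times\gamma)\cdot\omega,\qquad g_n=m(g+\ddot h).\tag{4}$$
The last relation is a linear equation for $g_n$, written out in the appendix.

The phase space $\mathcal P$ is the open set of states $X=(\gamma,\omega,u)$ in which both $g_n$ and its coefficient in that equation are positive. It has dimension 7. A solution is *admissible* if it stays in $\mathcal P$ for all $t\ge0$. We do not require a positive lower bound for $g_n$.

We put $\Omega=\omega\cdot\gamma$ and $T=\frac12\omega\cdot I\omega$. The energy satisfies
$$E=\tfrac m2\big(|u|^2+\dot h^2\big)+T+mgh,\qquad \dot E=-\nu|v|^2.\tag{5}$$
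Its sublevel sets in the space of all states are compact.

Setting $\nu=0$ in (3) gives the *frictionless system*. It is rational and real analytic on the space of all states. It conserves $E$, $L_3=\gamma\cdot I\omega$ and the spatial vector $u$, so its solutions exist for all times.

### 3.2 Solutions of constant energy

By (5), a solution of constant energy solves the frictionless system and has $v=0$. If $v$ vanishes on an interval along a frictionless solution, it vanishes for all times by analyticity. We call such solutions *slip-free*.

**Proposition 1.** *The slip-free solutions of an aligned top are the stationary states*
$$\Gamma_\pm(\Omega):\qquad \gamma=\pm\hat c,\quad\omega=\Omega\gamma,\quad u=0\qquad(\Omega\in\mathbb R).\tag{6}$$
*Those of a skew top are the two states of rest $\Gamma_\pm(0)$.*

Thus $\Gamma_+$ is upright, $\Gamma_-$ is inverted, and there are no tumbling solutions.

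*Proof.* The states listed are clearly slip-free. Conversely, let $v\equiv0$. Put $U=|u|$, a constant, and write $\gamma\times u=Un$. The vector product of $\gamma$ with $v=0$ gives
$$h\omega-\Omega b=Un,\qquad\text{that is,}\qquad\omega=wb+\frac Uh\,n,\quad w=\frac\Omega h.\tag{7}$$
We treat $U=0$ here and exclude $U>0$ in sec. 3.3.

For $U=0$ we have $\dot\gamma=w\,c\times\gamma$. Hence $h$ is constant, $g_n=mg$, and $T$ is constant. If $T=0$, then (3) gives $c\times\gamma=0$. If $c\times\gamma=0$, then $\omega=\Omega\gamma$ with constant $\Omega$, and (3) gives $\Omega^2\,\hat c\times I\hat c=0$. These are the states listed.

Suppose instead that $T>0$ and $c\times\gamma\ne0$. Then $b$ runs round a circle about $c$, with an angle $\varphi$ satisfying $\dot\varphi=\alpha w$. The function $G(\varphi)=b\cdot Ib$ is a positive trigonometric polynomial, and $w^2G=2T$. The second equation (3), divided by $w^2$, becomes
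$$\frac{\alpha}{2G}\frac{dG}{d\varphi}\,Ib=I(c\times b)+b\times Ib-\frac{mgG}{2T}\,c\times b.$$
The right-hand side is an entire function of $\varphi$.

If $G$ were not constant, it would have a complex zero, at which $G^{-1}dG/d\varphi$ has a pole. Then $Ib$ would vanish there. This is impossible, because $b\cdot b$ is a positive constant.

So $G$ and $w$ are constant. Since $L_3=w(G+c\cdot Ib)$, the product $Ic\cdot b$ is constant on the circle, and therefore $Ic\parallel c$. Constancy of $G$ now makes $I$ isotropic in the plane perpendicular to $c$. The top is symmetric, contrary to assumption.

### 3.3 The centre of mass cannot travel

Suppose $U>0$. In the space-fixed frame $(u/U,\,n,\,\gamma)$ write $c=(x,y,1-h)$ and $I\omega=(L_1,L_2,L_3)$. In this frame $c$ has velocity $\omega\times c$ and the torque is $g_nc\times\gamma$. With (7) this gives
$$\dot h=\frac{Ux}h,\quad \dot x=\frac{U(1-h)}h-wy,\quad \dot y=wx,\quad \dot L_1=g_ny,\quad \dot L_2=-g_nx.\tag{8}$$
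Also
$$x^2+y^2=-D,\quad D:=(h-1)^2-\alpha^2,\qquad T+mgh+\tfrac m2\dot h^2=\text{const}.\tag{9}$$
The scalar product of (7) with $c$ gives
$$\frac{Uy}h=\Omega+\varepsilon,\qquad\varepsilon:=\omega\cdot c-(1-\alpha^2)\frac\Omega h.\tag{10}$$

The height $h$ is not constant. Otherwise $x=0$, $y$ is constant and $g_n=mg$. Boundedness of $L_1$ then forces $y=0$, and (8) gives $\dot x=\pm U\alpha/h\neq0$, a contradiction.

Let $\mathcal F$ be the field of functions of $t$ generated over $\mathbb C$ by the body components of $\gamma$ and $\omega$. It is closed under $d/dt$ and contains all the functions in (8)–(10).

**Step 1: $\gamma$ moves on an algebraic curve.**

Suppose that every polynomial relation among the body components of $\gamma$ follows from $\gamma\cdot\gamma=1$. For $f\in\mathbb C[\gamma]$ let $d(f)$ be the least degree of a polynomial representing $f$. Since the form $\gamma\cdot\gamma$ is irreducible, $d$ is additive under multiplication.

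Fix $\rho>1$. Then $\|f\|=\rho^{d(f)}$ defines a non-archimedean absolute value on $\mathbb C(\gamma)$, equal to 1 on nonzero constants. Any such absolute value extends to any larger field, so we extend it to $\mathcal F$. For a vector, $\|\cdot\|$ denotes the maximum over its body components.

Since $I$ is not a multiple of the identity,
$$\|h\|=\|c\times\gamma\|=\rho,\qquad\|\gamma\cdot I\gamma\|=\|\gamma\cdot Ib\|=\rho^2.$$
Put $r=\|\omega\|$. Then $\|\dot h\|,\|\Omega\|\le\rho r$ and $\|\varepsilon\|,\|w\|\le r$.

The equations $I\gamma\cdot\omega=L_3$, $(c\times\gamma)\cdot\omega=-\dot h$ and $\gamma\cdot\omega=\Omega$ are linear in $\omega$. Their determinant is $(c\cdot\gamma)(\gamma\cdot I\gamma)-c\cdot I\gamma$, of absolute value $\rho^3$. Cramer's rule gives
$$\rho r\le\max(1,\|\dot h\|,\|\Omega\|).\tag{11}$$
By (8)–(10) we also have
$$\big\|\dot h^2+(\Omega+\varepsilon)^2\big\|=\|U^2D/h^2\|=1.\tag{12}$$

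If $\rho r\le1$, nothing in the energy relation (9) can cancel $mgh$. So $\rho r>1$, and (11) and (12) give $\|\dot h\|=\|\Omega\|=\rho r$. In the energy relation $\dot h^2$ now dominates $T$ and the constant, so it must cancel $mgh$. Hence $r^2=1/\rho$.

Differentiating $h\dot h=Ux$ gives
$$h\ddot h=\frac{U^2(1-h)}h+\varepsilon(\Omega+\varepsilon)-\big[\dot h^2+(\Omega+\varepsilon)^2\big].$$
Each of the three terms has absolute value at most 1. Thus $\|\ddot h\|<1$, and $\|g_n\|=1$.

Next we differentiate (7) in the body frame, using $\dot n=n\times\omega$:
$$\dot\omega=\beta b-(\dot h/h)\,\omega+w\,c\times\omega,\qquad\beta=\dot\Omega/h.$$
Substitution into (3) yields $\|\beta Ib-g_nc\times\gamma\|\le r^2$. The scalar product with $\gamma$ shows that $\|\beta\|\rho^2\le\rho r^2$, whence $\|\beta Ib\|\le r^2$. Therefore $\|g_nc\times\gamma\|\le r^2<1$. But this quantity equals $\rho$, a contradiction.

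So $\mathbb C(\gamma)$ has transcendence degree one, and $\gamma$ is algebraic over $\mathbb C(h)$.

**Step 2: all of $\mathcal F$ is algebraic over $\mathbb C(h)$.**

Let a prime denote $d/dh$. Then
$$\omega=\Omega\gamma+\dot\gamma\times\gamma=\Omega\gamma+\dot h\,\gamma'\times\gamma.$$
Conservation of $L_3$ expresses $\Omega$ as an affine function of $\dot h$, with coefficients algebraic over $\mathbb C(h)$. The energy relation is then a quadratic equation for $\dot h$, whose leading coefficient is at least $m/2$ at real times. Thus $\dot h$, $\Omega$ and $\omega$ are algebraic over $\mathbb C(h)$.

**Step 3: no expansion at $h=\infty$ is possible.**

By Puiseux's theorem we may regard the elements of $\mathcal F$ as series in descending fractional powers of $h$, differentiated term by term. We write $\deg f$ for the leading exponent, and $f\approx\tilde f$ if the leading terms agree. Note that $hf'/f\to\deg f$.

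Put $\Lambda=xL_1+yL_2$. From (8) and $T'=-g_n$ we obtain
$$\Omega=Uy',\qquad UL_2'=hT',\qquad(\Lambda/x)'=(y/x)'L_2.\tag{13}$$
Inserting (7) into $2T=\omega\cdot I\omega$ gives
$$y'(\Lambda-hL_3)=L_2-2hT/U.\tag{14}$$

The derivative $L_2'$ contains no term in $h^{-1}$. By (13), neither does $T$. By (9), since $\dot h^2=U^2x^2/h^2$,
$$x^2/h^2\ \text{ contains no term in }h^{-1}.\tag{15}$$
It follows from (9) that $y^2$ contains the term $2h$. So $p:=\deg y\ge\frac12$. We put $q=\deg x$ and note that $q\le\max(1,p)$.

*(a) The case $p<\frac32$.* Here $T\approx-mgh$, so $L_2\approx-mgh^2/(2U)$. The right-hand side of (14) is then $\approx-3L_2$. Hence $\Lambda-hL_3$ has degree $3-p>1$, and
$$\Lambda\approx-\frac{3hL_2}{py}.$$
The degree of $\Lambda/x$ is $3-p-q>0$, so the last equation (13) gives
$$xy\,(y/x)'\to-K,\qquad K=\frac{3(3-p-q)}p.$$
On the other hand, $x^2+y^2=-D$ implies the identity $xy\,(y/x)'=Dx'/x-(h-1)$. Therefore
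$$\frac{x'}x=\frac1h+\frac{1-K}{h^2}+o(h^{-2}).$$
So $q=1$, and $K=6/p-3>1$. Then $(x^2/h^2)'=2(x^2/h^2)(x'/x-1/h)$ has degree exactly $-2$. This contradicts (15).

*(b) The case $p\ge\frac32$.* Now $q=p$, and $y/x$ tends to $i$ or $-i$. By (9), $\deg T\le2p-2$.

Take a right-handed orthonormal body frame with third axis $\hat c$. Denote the third component of a vector by the index $0$, and the first component $\pm\,i$ times the second by the index $\pm$. Then $\gamma_0=(1-h)/\alpha$. From (10) and (13),
$$\alpha\omega_0\approx U(1-p)\,y/h.$$
So $\omega_0$, $\Omega$ and $\dot h$ all have degree $p-1$. We use the identities
$$\gamma_+\gamma_-=1-\gamma_0^2,\qquad\omega_\pm\gamma_\mp=\Omega-\gamma_0\omega_0\pm i\dot\gamma_0,\qquad\dot\gamma_\pm=\pm i(\gamma_0\omega_\pm-\omega_0\gamma_\pm).$$
They imply $\omega_\pm\approx\gamma_\pm\omega_0/\gamma_0$ and
$$\frac{\dot\gamma_\pm}{\gamma_\pm}=\frac{\pm i(\gamma_0\Omega-\omega_0)-\gamma_0\dot\gamma_0}{1-\gamma_0^2},\qquad\text{hence}\qquad\frac{h\gamma_\pm'}{\gamma_\pm}=1\pm i\alpha\frac\Omega{\dot h}+o(1).$$
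Here $\Omega/\dot h=hy'/x$ tends to $ip$ or $-ip$. Thus $\omega_+$ and $\omega_-$ have the degrees $p-1+\alpha p$ and $p-1-\alpha p$, in some order.

Write the real quadratic form $2T$ as
$$2T=a_1\omega_0^2+a_2\omega_+\omega_-+\omega_0(a_3\omega_++\bar a_3\omega_-)+a_4\omega_+^2+\bar a_4\omega_-^2.$$
If $a_4\ne0$, then $\deg T=2p-2+2\alpha p$. If $a_4=0$ and $a_3\ne0$, then $\deg T=2p-2+\alpha p$. Both contradict $\deg T\le 2p-2$. So $a_3=a_4=0$, which means that the top is symmetric.

This excludes $U>0$ and proves Proposition 1. $\Box$

## 4. Long-term behaviour and stability

### 4.1 Every admissible solution converges

As in [1], the energy serves as Liapunov function.

**Proposition 2.** *Every admissible solution of an aligned or skew top converges, as $t\to\infty$, to one of the states of Proposition 1.*

*Proof.* By (5) the solution $X(t)$ is bounded, $E$ decreases to a limit $E_\infty$, and $\int_0^\infty\nu|v|^2dt<\infty$.

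Fix $\tau>0$. Since $g_n=m(g+\ddot h)$, the integral of $g_n$ over $[t,t+\tau]$ is bounded uniformly in $t$. The same then holds for $\nu$. The Cauchy–Schwarz inequality gives
$$\int_t^{t+\tau}\nu|v|\,dt'\to0\qquad(t\to\infty).$$

Let $V_0$ be the frictionless vector field and $g_n^0$ its normal force. By (A.1),
$$g_n=g_n^0(X)+O(\nu|v|),\qquad\dot X=V_0(X)+O(\nu|v|).$$
Let $X(t_j)\to Y(0)$ with $t_j\to\infty$, and let $Y(t)$ be the frictionless solution through this point. By Gronwall's lemma, $X(t_j+\cdot)\to Y$ uniformly on $[0,\tau]$. Moreover $g_n(t_j+\cdot)\to g_n^0(Y)$ in $L^1[0,\tau]$.

As $\tau$ is arbitrary, along $Y$ we have $g_n^0\ge0$ and $(\mu_0+\mu_1g_n^0)|v|^2=0$ for all $t\ge0$. Since $h$ is bounded, $g_n^0$ cannot vanish identically. So $v=0$ on an interval, and $Y$ is slip-free.

Thus every limit point of $X$ is a state (6) of energy $E_\infty$. There are at most four of these. The limit set is connected, so it is a single point. $\Box$

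### 4.2 The spectrum of the asymptotic states

For an aligned top let $I_3$ be the moment about $c$, and let $I_1,I_2$ be the other principal moments. At $\Gamma_\pm(\Omega)$ we have $h=1\mp\alpha$. We put
$$W=\pm mg\alpha,\qquad k=\kappa/m,\qquad\Sigma=I_1+I_2-I_3>0,$$
$$\Delta_0(z)=I_1I_2z^2+\big[(I_1+I_2)W-\Sigma I_3\Omega^2\big]z+W(W-2\Sigma\Omega^2).$$
Let $\Delta_1$ be obtained from $\Delta_0$ by the replacements $I_{1,2}\to I_{1,2}+mh^2$ and $I_3\to I_3+mh$, made in $\Sigma$ as well. Define a quadratic and a cubic polynomial by
$$Q(z)=2\Delta_0(z)+mhz\big[h(I_1+I_2)z+2hW-2\Sigma\Omega^2\big],\qquad R(z)=z\Delta_0(z)+k^2\Delta_1(z).$$

**Proposition 3.** *(i) For an aligned top, the eigenvalues at $\Gamma_\pm(\Omega)$ are $0$ and the six roots of*
$$\chi(s)=R(z)+ks\,Q(z),\qquad z=s^2+\Omega^2.$$
*These six roots all have negative real part if and only if*
$$Q\text{ has real zeros }z_2<z_1<\Omega^2,\quad\text{and}\quad R(\Omega^2)>0,\quad R(z_1)<0,\quad R(z_2)>0.\tag{16}$$
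*A root lies on the imaginary axis if and only if $R(\Omega^2)=0$, or $Q$ and $R$ share a real zero below $\Omega^2$. We then call the state marginal.*

*(ii) For a skew top, $\Gamma_-(0)$ has a positive eigenvalue. At $\Gamma_+(0)$ there is a simple zero eigenvalue, with eigenvector $\delta\omega=\hat c$, $\delta\gamma=\delta u=0$. The other six have negative real part.*

*Proof.* (i) Take principal axes with the third along the unperturbed $\gamma$. To first order the axial component of $\omega$ is constant and does not enter the other equations. This gives the eigenvalue $0$.

Let $\gamma,\omega,u,v$ now denote transverse components. Let $J$ be the rotation of the plane by $\pi/2$, and put $\mathsf D=s+\Omega J$ and $\mathsf I=\operatorname{diag}(I_1,I_2)$. For solutions proportional to $e^{st}$, the linearization of (3) and (4) is
$$\mathsf D\gamma=J\omega,\quad\mathsf D\mathsf I\omega-I_3\Omega J\omega=WJ\gamma+\kappa hJv,\quad\mathsf Du=-kv,\quad v=u+(h\mathsf D-\Omega J)\gamma.\tag{17}$$
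Eliminating $\omega$ and $u$ leaves
$$P_0\gamma+\kappa hv=0,\qquad(\mathsf D+k)v=\mathsf D(h\mathsf D-\Omega J)\gamma,$$
where
$$P_0=\mathsf D\operatorname{diag}(I_2,I_1)\mathsf D-I_3\Omega J\mathsf D+W=\begin{pmatrix}I_2z+W-\Sigma\Omega^2&-\Sigma\Omega s\\ \Sigma\Omega s&I_1z+W-\Sigma\Omega^2\end{pmatrix}.$$
The characteristic polynomial is therefore $\det(\mathsf DP_0+kP_1)$, with $P_1=P_0+mh\mathsf D(h\mathsf D-\Omega J)$. The matrix $P_1$ arises from $P_0$ by the replacements that define $\Delta_1$.

We have $\det\mathsf D=z$ and $\det P_j=\Delta_j$. The coefficient of $k$ in the determinant is
$$\operatorname{tr}\big(\operatorname{adj}P_0\,(s-\Omega J)\,P_1\big)=2s\Delta_0+mhz\big[hs\operatorname{tr}P_0+2(h-1)\Sigma\Omega^2s\big]=sQ.$$
This proves the formula for $\chi$.

By the Hermite–Biehler theorem [15], a real sextic $f_0(s^2)+sf_1(s^2)$ has all its roots in the open left half-plane if and only if the zeros of $f_0$ and $f_1$ are negative, simple and interlacing, and the leading coefficients have the same sign. Since $R$ and $Q$ have positive leading coefficients, this is (16). The claim on imaginary roots follows by separating real and imaginary parts.

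(ii) At rest the linearized torque is transverse. The transverse variables therefore obey (17) with $\Omega=0$, where $\mathsf I$ is now the inverse of the transverse block of $I^{-1}$. The axial component of $\omega$ does not enter, and it contributes the eigenvalue $0$.

Let $j_1,j_2>0$ be the eigenvalues of $\mathsf I$. Then $\chi$ is the product of the two cubics
$$j_ls^3+k(j_l+mh^2)s^2+Ws+kW,\qquad l=1,2.$$
Each has a positive root if $W<0$, and each satisfies the Routh–Hurwitz conditions if $W>0$. $\Box$

### 4.3 Liapunov stability and the fate of typical solutions

We use three standard facts about an equilibrium $X_0$ of a smooth vector field.

(F1) Suppose $X_0$ lies on a curve of equilibria, and all eigenvalues but a simple zero have negative real part. Then $X_0$ is Liapunov stable, and nearby solutions converge exponentially to nearby points of the curve (Liapunov–Malkin theorem [16]).

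(F2) Suppose an eigenvalue has positive real part. Then $X_0$ is unstable, and all forward orbits that stay in a suitable neighbourhood of $X_0$ lie on a $C^1$ submanifold of positive codimension [17].

(F3) Suppose $X_0$ is stable, and all eigenvalues but a simple zero have negative real part. Then there is a locally invariant $C^3$ curve through $X_0$ tangent to the kernel, the centre manifold. Every nearby solution approaches a solution on this curve exponentially. Those that approach $X_0$ itself exponentially lie on a hypersurface [17,18].

Below, "almost every" allows an exceptional set of initial states of measure zero.

**Theorem.** *Every admissible solution of a top that is not symmetric converges to a state (6). Moreover:*

*(i) Let the top be aligned. If (16) holds, $\Gamma_\pm(\Omega)$ is Liapunov stable, and nearby solutions converge exponentially to $\Gamma_\pm(\Omega')$ with $\Omega'$ near $\Omega$. If (16) fails and the state is not marginal, it is unstable. Almost every admissible solution converges to a state that satisfies (16) or is marginal.*

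*(ii) Let the top be skew. Then every admissible solution comes to rest. The state $\Gamma_+(0)$ is asymptotically stable and $\Gamma_-(0)$ is unstable. Almost every admissible solution converges to $\Gamma_+(0)$, and its spin obeys*
$$\lim_{t\to\infty}t^{1/6}\,|\Omega(t)|=\left(\frac{\kappa g^2\;\hat c\cdot I\hat c}{6\,|\hat c\times I\hat c|^2}\right)^{1/6}.\tag{18}$$

*Proof.* Convergence is Proposition 2. Stability and instability in (i), and instability in (ii), follow from Proposition 3, (F1) and (F2).

The states having an eigenvalue with positive real part can be covered by countably many neighbourhoods as in (F2). A solution converging to such a state stays in one of them from some integer time on. Its initial point therefore lies in the preimage of a null set under one of countably many local diffeomorphisms. All these initial points together form a null set.

For a skew top, $\Gamma_+(0)$ is the strict minimum of $E$. Small sublevel sets of $E$ are compact invariant subsets of $\mathcal P$ that contain no other state (6). By Proposition 2, $\Gamma_+(0)$ is asymptotically stable.

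It remains to prove (18). By (F3) and the null set argument just given, it suffices to treat nonconstant solutions on the centre manifold. We parametrize this curve by $\Omega$ and put $I_0=\hat c\cdot I\hat c$. On it,
$$\gamma=\hat c+O(\Omega^2),\quad\omega=\Omega\hat c+O(\Omega^2),\quad u=O(\Omega^2),\quad\frac{dE}{d\Omega}=I_0\Omega+O(\Omega^2).$$
Also $d\gamma/d\Omega$ and $du/d\Omega$ are $O(\Omega)$, while $g_n=mg+O(\Omega)$ and $\nu=\kappa+O(\Omega)$. By (5), a bound $v=O(\Omega^l)$ implies
$$\dot\Omega,\ \dot\omega=O(\Omega^{2l-1}),\qquad\dot\gamma,\ \dot u=O(\Omega^{2l}).$$

Equation (4) gives $l=2$. The last equation (3) then improves this to $l=3$. Consequently $\omega=\Omega\gamma+O(\Omega^6)$, and (3) and (4) become
$$mg\,c\times\gamma=\Omega^2\,\hat c\times I\hat c+O(\Omega^3),$$
$$u=v+\Omega\,c\times\gamma+O(\Omega^6),\qquad\nu v=-m\Omega\,\gamma\times u+O(\Omega^6).$$
These show in turn that $u=O(\Omega^3)$, that $v=O(\Omega^4)$, and that
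$$u=\frac{\Omega^3}{mg}\,\hat c\times I\hat c+O(\Omega^4),\qquad\nu|v|=\frac{\Omega^4}g\,|\hat c\times I\hat c|+O(\Omega^5).$$
Inserting this into (5) gives
$$\dot\Omega=-\frac{|\hat c\times I\hat c|^2}{\kappa g^2I_0}\,\Omega^7\,\big(1+O(\Omega)\big).$$
So $d(\Omega^{-6})/dt$ tends to $6|\hat c\times I\hat c|^2/(\kappa g^2I_0)$, which proves (18). $\Box$

### 4.4 Stability and instability at large spin

Condition (16) involves the strength of friction. For a fast top this dependence disappears. Let
$$\bar I=\frac{2I_1I_2}{I_1+I_2}$$
be the harmonic mean of the transverse moments.

**Criteria for large spin.** *Let the top be aligned, with $I_3\ne I_1,I_2$ and $\bar I\ne(1\pm\alpha)I_3$. There is a number $\Omega_*$, depending on the top and on $\kappa$, such that the following holds for $|\Omega|>\Omega_*$. If $I_3$ is the largest or the smallest moment, there are three cases.*

*(I) If $\bar I>(1+\alpha)I_3$, both $\Gamma_+(\Omega)$ and $\Gamma_-(\Omega)$ are unstable.*

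*(II) If $\bar I<(1-\alpha)I_3$, both are stable.*

*(III) If $(1-\alpha)I_3<\bar I<(1+\alpha)I_3$, then $\Gamma_+(\Omega)$ is unstable and $\Gamma_-(\Omega)$ is stable.*

*Otherwise:*

*(IV) If $I_3$ lies between $I_1$ and $I_2$, both are unstable.*

*In cases (I) and (IV) almost every admissible solution ends with $|\Omega|\le\Omega_*$, however large its initial spin. In case (III) almost every admissible solution ends either inverted or with $|\Omega|\le\Omega_*$.*

*Proof.* Put $a=2I_1I_2+mh^2(I_1+I_2)$. Then
$$Q(z)=az^2+2\big[(I_1+I_2+mh^2)W-\Sigma(I_3+mh)\Omega^2\big]z+2W(W-2\Sigma\Omega^2).$$
For large $|\Omega|$ its zeros are real, and as $|\Omega|\to\infty$,
$$\frac{z_1}{\Omega^2}\to\zeta=\frac{2\Sigma(I_3+mh)}a>0,\qquad z_2\to-\frac{2W}{I_3+mh}.$$
The terms of order $\Omega^2$ in $\Delta_1(z_2)$ cancel in the limit, and we find
$$\frac{R(z_2)}{\Omega^2}\to\frac{4\Sigma mhW^2}{(I_3+mh)^2}>0,$$
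$$\frac{R(z_1)}{\Omega^6}\to\zeta^2(I_1I_2\zeta-\Sigma I_3)=\frac{\zeta^2\Sigma mh(I_1+I_2)}a\,(\bar I-hI_3),$$
$$\frac{R(\Omega^2)}{\Omega^6}\to I_1I_2-\Sigma I_3=(I_3-I_1)(I_3-I_2).$$
None of these limits is zero, so no state of large spin is marginal.

If the second limit is negative and the third positive, then $\zeta<\Sigma I_3/(I_1I_2)<1$, so that $z_1<\Omega^2$. Thus for large $|\Omega|$ condition (16) is equivalent to
$$(I_3-I_1)(I_3-I_2)>0\quad\text{and}\quad\bar I<(1\mp\alpha)I_3.$$
All assertions now follow from the theorem. $\Box$

For $I_1=I_2$ the inequalities in (I)–(III) reduce to those of [1].

## 5. Examples and summary

Take $m=1$, $\alpha=0.1$ and $I_3=0.40$, as in the first example of [1]. The window of case (III) is $0.36<\bar I<0.44$.

For $(I_1,I_2)=(0.35,0.39)$ we have $\bar I\approx0.369$. This is case (III), although $I_1$ lies outside the window. For $(I_1,I_2)=(0.39,0.41)$ both moments lie inside the window, yet the top belongs to case (IV) and has no stable fast rotation.

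For $(I_1,I_2)=(0.27,0.38)$ we are in case (II), so $\Gamma_-(\Omega)$ is stable at given $\kappa$ and large $\Omega$. For this state
$$\Delta_1(\Omega^2)=(0.02\,\Omega^2+W)(-0.09\,\Omega^2+W),$$
which is negative for large $\Omega$. Increasing $\kappa$ at fixed $\Omega$ therefore makes $\chi(0)=R(\Omega^2)$ negative and destroys the stability. In the criteria of [1] for symmetric tops, the strength of friction plays no role.

To summarize, the convergence and stability theory of [1] extends to every eccentric spherical top, but its conclusions change. Tumbling solutions exist only under exact axial symmetry. An aligned top ends upright or inverted, with stability governed by (16). A skew top cannot keep spinning at all. If its asymmetry is slight, it follows an inverting symmetric top over any given time interval, by continuous dependence on parameters. It nevertheless comes to rest in the end, typically according to (18).

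We have not treated motions that leave the plane, dry friction with sticking, or the stability of marginal states. For aligned tops we have not determined the final spin as a function of the initial state.

## Appendix

Put $e=c\times\gamma$. From (4),
$$\ddot h=-e\cdot\dot\omega-\omega\cdot\big(c\times(\gamma\times\omega)\big).$$
Inserting $\dot\omega$ from (3) into $g_n=m(g+\ddot h)$ gives
$$\Big(\frac1m+e\cdot I^{-1}e\Big)g_n=g+e\cdot I^{-1}(\omega\times I\omega)-\omega\cdot\big(c\times(\gamma\times\omega)\big)-\nu\,e\cdot I^{-1}(b\times v).\tag{A.1}$$
With (1) this is linear in $g_n$, with coefficient $1/m+e\cdot I^{-1}e+\mu_1\,e\cdot I^{-1}(b\times v)$. Omitting the last term of (A.1) defines $g_n^0$.

At the states (6) we have $g_n=mg$, so they lie in $\mathcal P$. Furthermore, for fixed $m$, $I$, friction law and $E_0$, equation (A.1) gives $g_n=mg+O(\alpha)$ uniformly on $\{E\le E_0\}$. Hence all solutions up to any prescribed energy are admissible once $\alpha$ is small enough.
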